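\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}^b}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On Reye congruences and Artin--Mumford double solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

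\begin{document}

\begin{abstract}
A generic web of quadrics in $\PP^3$ determines an Artin--Mumford double solid $X$ and a nodal Enriques
surface $S$. Ingalls and Kuznetsov proved that the derived categories of $S$ and of a small resolution
of $X$ have equivalent nontrivial parts. We give a short proof using the K3 surface which is both the
ramification divisor of the blown up double solid and the universal covering of $S$.
The equivalence consists of restricting to this K3 surface, applying one spherical twist, and descending to $S$.
\end{abstract}

\maketitle

\section{Introduction}

An Enriques surface $S$ has a K3 surface as an unramified double covering, but unlike a K3 surface
it carries exceptional objects. By a result of S.~Zube~\cite{Zu}, if $S$ is general and $2F_i^+$, $2F_i^-$ are
the double fibers of the ten elliptic pencils of a Fano model of $S$, then the line bundles $\CO_S(-F_i^+)$
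are exceptional and pairwise orthogonal. The rest of the derived category is
$$
\CA_S = {}^\perp\langle \CO_S(-F_1^+),\dots,\CO_S(-F_{10}^+) \rangle .
$$

We are concerned with the surfaces that come from webs of quadrics in $\PP^3$. The singular quadrics of
a generic web form a quartic surface $D$ with ten nodes, called a {\sf symmetroid}. Its minimal resolution $D'$
has a free involution $\iota$, and $S = D'/\iota$ is a {\sf nodal Enriques surface}, or {\sf Reye congruence}.
The double covering $X \to \PP^3$ branched in $D$ is the threefold of Artin and Mumford~\cite{AM,Co}.
C.~Ingalls and A.~Kuznetsov~\cite[Theorem~4.3]{IK} proved that a small resolution $X^+$ of $X$ has a
semiorthogonal decomposition
\begin{equation}\label{intro}
\D(X^+) = \langle \CA_S, \CO_{X^+}(-h), \CO_{X^+} \rangle,
\end{equation}
where $h$ is the hyperplane class. They also conjectured that a certain component $\CA_{X'}$ of the derived
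category of the blowup $X'$ of $X$ in its nodes is equivalent to the whole of $\D(S)$.

We know of two proofs of~\eqref{intro}. The original one takes place on the fourfold of lines on the quadrics
of the web. It starts from a decomposition of the derived category of this fourfold, obtained in~\cite{K10}
by means of flips and Clifford algebras, and from the theory of quadric fibrations~\cite{K08}. It then
compares this decomposition with a second one by a chain of about ten mutations.
S.~Hosono and H.~Takagi~\cite{HT} proved the conjecture and reproved~\eqref{intro}. They construct a
Fourier--Mukai kernel from birational models of the double covering of the space $\PP^9$ of all quadrics.
A much shorter proof of the conjecture is due to C.~Li, H.~Nuer, P.~Stellari and X.~Zhao~\cite{LNSZ},
but it takes~\eqref{intro} as its input.

The proof given here needs no auxiliary fourfold, no Clifford algebras and no chain of mutations.
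It uses the two maps
$$
X' \xleftarrow{\ \ j\ \ } D' \xrightarrow{\ \ \pi\ \ } S,
$$
where $j$ is the embedding of the ramification divisor. We show that, up to a line bundle and one spherical twist,
the functor $j^*:\CA_{X'} \to \D(D')$ can be identified with $\pi^*:\D(S) \to \D(D')$. This gives the conjecture
and~\eqref{intro} together. The proof rests on one computation. Take a twisted ideal sheaf of a general point
$p \in D'$, push it to $X'$, project it to $\CA_{X'}$ and restrict it back. The result is an extension of
the twisted ideal sheaves of $p$ and $\iota p$. Besides the classical geometry of the web and the standard formalism
of derived categories, we use three general theorems: the blowup formula, the Bondal--Orlov criterion, and the
invertibility of a spherical twist.

Several ideas come from earlier work. Lemmas~\ref{dby} and~\ref{small} are variants of statements
in~\cite[\S3]{IK}, and we prove them anew. The idea of treating the derived category of the branch divisor as a
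double covering of $\CA_{X'}$ is due to Kuznetsov and A.~Perry~\cite{KP}; see~\cite{BP} for an application to smooth
quartic double solids. We need only an elementary form of it, proved in Proposition~\ref{restr}.
Descending a kernel from a canonical covering is a method of T.~Bridgeland and A.~Maciocia~\cite{BM}.
A kernel of rank two and the Bondal--Orlov criterion are also used in~\cite{HT}.
As far as we know, the computation on $D'$ and the resulting proof are new.

Section~\ref{s-pre} lists the general tools. Section~\ref{s-qds} treats an arbitrary nodal quartic double solid.
Section~\ref{s-symm} describes the symmetroid and contains the precise statement of the theorem,
which is proved in Section~\ref{s-proof}.

\section{Preliminaries}\label{s-pre}

We work over $\C$. The bounded derived category of coherent sheaves on $Z$ is denoted by $\D(Z)$, and all functors
are derived. Small resolutions need not be projective; as in~\cite{IK}, we regard them as smooth proper algebraic spaces.
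We write $\CO_p$ and $I_p$ for the structure sheaf and the ideal sheaf of a point $p$.

\subsection{Blowups}

We use Orlov's formula in the following form.

\begin{theorem}[{\cite{Or}; for algebraic spaces see \cite[\S6]{BS}}]\label{blowup}
Let $\xi:\tilde Z \to Z$ be the blowup of a smooth proper algebraic space in a smooth center $C$ of codimension $c$,
with exceptional divisor $E$. Then $\xi^*$ is fully faithful, so are the functors
$F \mapsto (\xi|_E)^*F \otimes \CO_E(kE)$ from $\D(C)$ to $\D(\tilde Z)$ for $0<k<c$, and
$$
\D(\tilde Z) = \langle \D(C)\otimes\CO_E((c-1)E),\ \dots,\ \D(C)\otimes\CO_E(E),\ \xi^*\D(Z) \rangle .
$$
\end{theorem}

\subsection{Fourier--Mukai functors}\label{ss-fm}

In this subsection varieties are smooth and projective; a general reference is~\cite{Hu}.
If $\Psi:\D(Z_1) \to \D(Z_2)$ is a Fourier--Mukai functor, then $\Psi(\CO_p)$ is the derived restriction of its
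kernel to $\{p\}\times Z_2$. Hence the set $\{(p,x) \mid x \in \supp\Psi(\CO_p)\}$ is the support of the kernel,
and in particular it is closed.

If $\CC \subset \D(Z)$ is generated by an exceptional collection, then $\D(Z) = \langle \CC^\perp,\CC\rangle$.
The projection onto $\CC^\perp$ is left adjoint to the inclusion. It is a Fourier--Mukai functor, being the
composition of the functors with kernels $\Cone(F^\vee\boxtimes F \to \CO_\Delta)$ for $F$ in the collection.

\begin{theorem}[{\cite{BO}, \cite[Proposition~7.1]{Hu}}]\label{bo}
A Fourier--Mukai functor $\Psi:\D(Z_1) \to \D(Z_2)$ is fully faithful if $\Hom(\Psi\CO_p,\Psi\CO_p) = \C$ for all $p$,
and $\Ext^k(\Psi\CO_p,\Psi\CO_x) = 0$ unless $p = x$ and $0 \le k \le \dim Z_1$.
\end{theorem}

\begin{theorem}[{\cite{ST}, \cite[Proposition~8.6]{Hu}}]\label{twist}
For a line bundle $\CL$ on a K3 surface there is a Fourier--Mukai autoequivalence $T_\CL$, the {\sf spherical twist},
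such that $T_\CL(F)$ is the cone of the evaluation map $\Ext^\bullet(\CL,F)\otimes\CL \to F$.
\end{theorem}

\begin{lemma}[cf.~\cite{BM}]\label{descent}
Let $\pi:\tilde Z \to Z$ be an \'etale double covering with involution $\iota$. If $\CP \in \D(\tilde Z)$ satisfies
$\iota^*\CP \cong \CP$ and $\Hom(\CP,\CP) = \C$, then $\CP \cong \pi^*\CP_0$ for some $\CP_0 \in \D(Z)$.
\end{lemma}
\begin{proof}
Rescale an isomorphism $\phi:\CP \to \iota^*\CP$ so that $\iota^*\phi\circ\phi = 1$. Since $\pi_*\iota^* = \pi_*$,
it induces an involution $\theta$ of $\pi_*\CP$. Idempotents split in $\D(Z)$, so $(1+\theta)/2$ has an image $\CP_0$.
The involution $\pi^*\theta$ interchanges the summands of $\pi^*\pi_*\CP = \CP\oplus\iota^*\CP$, hence $\pi^*\CP_0 \cong \CP$.
\end{proof}

\section{Nodal double solids and their ramification divisors}\label{s-qds}

In this section $D \subset \PP^3$ is any quartic whose singularities are ordinary double points $y_1,\dots,y_n$,
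and $X \to \PP^3$ is the double covering branched in $D$.

\subsection{The big resolution}

Let $Y$ be the blowup of $\PP^3$ in the points $y_i$, with exceptional planes $E_i$. Put
$$
E = \textstyle\sum E_i, \qquad H = 2h - E .
$$
We keep the letters $h$ and $H$ for pullbacks. The proper transform $D' \in |2H|$ of $D$ is a smooth K3 surface,
with $(-2)$-curves $e_i = E_i\cap D'$. The blowup $X'$ of $X$ in its nodes is the double covering $f:X' \to Y$ branched
in $D'$. Let $\tau$ be its involution, $j:D' \to X'$ the embedding of the ramification divisor, and
$\delta = f\circ j$. The divisor $j(D')$ has class $H$, and it meets the exceptional quadric
$Q_i = f^{-1}(E_i) \cong \PP^1\times\PP^1$ transversally along $e_i$, which is a curve of bidegree $(1,1)$. We have
$$
f_*\CO_{X'} = \CO_Y\oplus\CO_Y(-H), \qquad f^!F = f^*F(H), \qquad j^!G = j^*G(H)[-1].
$$

\begin{lemma}\label{dby}
Let $\CB = \langle \{\CO_{E_i}(E)\}_i, \CO_Y(-h), \CO_Y \rangle$. Then $\D(Y) = \langle \CB(-H), \CB \rangle$.
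\end{lemma}
\begin{proof}
Theorem~\ref{blowup} and Beilinson's collection on $\PP^3$ give a full exceptional collection
\begin{equation}\label{coly}
\D(Y) = \langle \{\CO_{E_i}(2E)\}_i, \{\CO_{E_i}(E)\}_i, \CO(-3h), \CO(-2h), \CO(-h), \CO \rangle .
\end{equation}
The category $\CB(-H)$ is generated by the sheaves $\CO_{E_i}(2E)$, which lie in $\CB^\perp$, and by the line bundles
$\CO(E-kh)$ with $k = 2,3$. By~\eqref{coly} and the exact sequence
$$
0 \to \CO(-kh) \to \CO(E-kh) \to \textstyle\bigoplus \CO_{E_i}(E) \to 0,
$$
these line bundles lie in $\langle\CO(-h),\CO\rangle^\perp$, and $\CB(-H)$ and $\CB$ together generate $\D(Y)$. Finally,
$\Ext^\bullet(\CO_{E_i}(E),\CO(E-kh)) = H^\bullet(E_i,\CO_{E_i}(E))[-1] = 0$.
\end{proof}

Our main object is the category
$$
\CA = \{ G \in \D(X') \mid f_*G \in \CB \}.
$$
By the Lemma $\CB = {}^\perp(\CB(-H)) = (\CB(H))^\perp$, and $\CB(H)$ is generated by $\CO(h)$, $\CO(2h)$ and
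the $\CO_{E_i}$. So adjunction gives
\begin{equation}\label{ca}
\CA = {}^\perp(f^*\CB) = (f^*\CB(H))^\perp = \langle \CO_{X'}(h), \CO_{X'}(2h), \{\CO_{Q_i}\}_i \rangle^\perp .
\end{equation}
Thus $\CA(-2h)$ is the category $\CA_{X'} = \langle \CO(-h),\{\CO(-Q_i)\}_i,\CO\rangle^\perp$ of~\cite{IK}.
Since $f_*f^*F = F\oplus F(-H)$, the functor $f^*$ is fully faithful on $\CB$ and on $\CB(H)$. Hence $f^*\CB(H)$
is generated by an exceptional collection, and we have a Fourier--Mukai projection functor $\LL:\D(X') \to \CA$
which kills $f^*\CB(H)$.

\subsection{Restriction to the ramification divisor}

On the subcategory $\CA$ the functor $j^*$ behaves like the pullback along an \'etale double covering.

\begin{proposition}\label{restr}
The functor $j^*:\CA \to \D(D')$ has the left adjoint $F \mapsto \LL j_*(F(H))[-1]$. For $G',G \in \CA$ there is
a functorial isomorphism
$$
\Hom(j^*G',j^*G) \cong \Hom(G',G)\oplus\Hom(G',\tau^*G).
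$$
In particular, $j^*G = 0$ implies $G = 0$.
\end{proposition}
\begin{proof}
The first claim follows from the formula for $j^!$. The scheme $X'\times_Y X'$ is given locally by $t_1^2 = t_2^2$,
where $t$ is the square root of an equation of $D'$. So it is the union of the diagonal $\Delta$ and the graph
$\Gamma_\tau$, which meet along $D'$, and there is an exact sequence
$$
0 \to \CO_{X'\times_Y X'} \to \CO_\Delta\oplus\CO_{\Gamma_\tau} \to \CO_{D'} \to 0 .
$$
As $f$ is flat, these kernels give a functorial triangle $f^*f_*G \to G\oplus\tau^*G \to j_*j^*G$.
Apply $\Hom(G',-)$. The first term contributes nothing by~\eqref{ca}, since $f_*G \in \CB$.
\end{proof}

\subsection{Small resolutions}

A small resolution $X^+$ of $X$ is obtained from $X'$ by contracting one of the two rulings of each $Q_i$.
The contraction $\xi:X' \to X^+$ is the blowup of $n$ smooth rational curves $C_i$. Put
$$
\CA_{X^+} = \langle \CO_{X^+}(-h), \CO_{X^+} \rangle^\perp .
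$$
The pair in brackets is exceptional, since its pullback to $X'$ is. Therefore
\begin{equation}\label{dbxplus}
\D(X^+) = \langle \CA_{X^+}, \CO_{X^+}(-h), \CO_{X^+} \rangle .
\end{equation}
We call $\CO_{Q_i}(-1,0)$ and $\CO_{Q_i}(0,-1)$ the {\sf spinor sheaves} of $Q_i$. Let $R_i$ be the one which has
degree $-1$ on the fibers of $Q_i \to C_i$. Choosing $X^+$ is then the same as choosing one spinor sheaf $R_i$ for each $i$.

\begin{lemma}\label{small}
The spinor sheaves are exceptional objects of $\CA$. The functor $G \mapsto \xi^*G(2h)$ is an equivalence of
$\CA_{X^+}$ with $\CA\cap{}^\perp\langle R_1,\dots,R_n\rangle$.
\end{lemma}
\begin{proof}
The pushforward of a spinor sheaf to the plane $E_i$ is acyclic, and so is its twist by $\CO_{E_i}(-1)$. Hence it is a sum of
copies of $\CO_{E_i}(-1) = \CO_{E_i}(E)$, and it lies in $\CB$. By Theorem~\ref{blowup} the $R_i$ are exceptional and
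$$
\D(X') = \langle \{\CO_{Q_i}(-1,-1), R_i\}_i,\ \xi^*\D(X^+) \rangle .
$$
Since $\CO_{Q_i}(-1,-1) \in f^*\CB$, we get from~\eqref{ca} that
$\CA\cap{}^\perp\langle R_1,\dots,R_n\rangle = \CA\cap\xi^*\D(X^+)$. For any $G \in \D(X^+)$ we have
$\Ext^\bullet(\CO_{Q_i},\xi^*G) = H^\bullet(Q_i,\xi^*G\otimes\CO_{Q_i}(-1,-1))[-1] = 0$, as one sees by pushing forward to $C_i$.
So by~\eqref{ca} again, $\xi^*G \in \CA$ if and only if $G \in \langle\CO(h),\CO(2h)\rangle^\perp = \CA_{X^+}(2h)$.
\end{proof}

\section{Symmetroids and Reye congruences}\label{s-symm}

Let $V$ be a vector space of dimension $4$ and let $W \subset S^2V^\vee$ be a generic subspace of dimension~$4$.
We view $w \in W$ as a symmetric bilinear form, and use one letter for a vector and the point it defines.
Let $D \subset \PP(W)$ be the quartic of degenerate forms. The following facts are classical~\cite{Co},
and they are the setting in which the theorem is stated in~\cite[\S4]{IK}.

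\begin{enumerate}
\item[(a)] The singular points of $D$ are ten ordinary double points $y_1,\dots,y_{10}$. These forms have rank~$2$,
and all other points of $D$ have rank $3$.
\item[(b)] The equations $w(v,v') = 0$, $w \in W$, define a smooth K3 surface in $\PP(V)\times\PP(V)$,
on which the involution $\iota(v,v') = (v',v)$ has no fixed points.
\item[(c)] For each point $(v,v')$ of this surface there is a unique $w \in \PP(W)$ with $w(v,-) = 0$,
and the map $(v,v') \mapsto w$ identifies the surface with the blowup $D'$ of $D$.
\end{enumerate}

We apply the notation of Section~\ref{s-qds} to $D$, and write $\pi:D' \to S = D'/\iota$ for the quotient map.
The uniqueness in (c) says that for $(v,v') \in D'$
\begin{equation}\label{rank}
\text{the pairing $W\times V \to \C$, $(w,u) \mapsto w(v,u)$, has rank $3$ and right kernel $\C v'$.}
\end{equation}
It follows that $(v,v') \mapsto v$ identifies $D'$ with the quartic in $\PP(V)$ where this pairing degenerates.
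Likewise, $(v,v') \mapsto (v,w)$ identifies $D'$ with the complete intersection $\{w(v,-) = 0\}$ of four divisors of
bidegree $(1,1)$ in $\PP(V)\times\PP(W)$. Let $a$ be the hyperplane class of $D' \subset \PP(V)$.
In this embedding the curve $e_i$ is the line $\PP(\Ker y_i)$.

\begin{lemma}\label{classes}
$(i)$ On $D'$ we have $a^2 = h^2 = 4$, \ $a\cdot h = a\cdot\iota^*a = 6$, and $H \sim 2a-h$.

$(ii)$ The line bundles $\CO(a-e_i)$, $\CO(a)$ and $\CO(a+h)$ on $D'$ are globally generated and have no higher cohomology.
Their spaces of sections are $(\Ker y_i)^\perp$, $V^\vee$ and $(V^\vee\otimes W^\vee)/V$, of dimensions $2$, $4$ and $12$.
Here $u \in V$ is identified with the form $(v,w) \mapsto w(v,u)$.
\end{lemma}
\begin{proof}
$(i)$ The intersection numbers come from the two presentations of $D'$ as a complete intersection in $\PP^3\times\PP^3$.
On $D'$ the adjugate matrix of $w$ is a multiple of $v\otimes v$. It defines a map $\CO(-3h) \to \CO(-2a)$ which vanishes
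only on the curves $e_i$. So $3h-2a \sim \sum m_ie_i$, and intersecting with $e_i$ gives $m_i = 1$.
Hence $H = 2h-\sum e_i \sim 2a-h$.

$(ii)$ For $\CO(a)$ and $\CO(a+h)$ use the Koszul resolution of $\CO_{D'}$ on $\PP(V)\times\PP(W)$, whose terms are
$\Lambda^kV\otimes\CO(-k,-k)$. For $\CO(a-e_i)$ use the sequence $0 \to \CO(a-e_i) \to \CO(a) \to \CO_{e_i}(1) \to 0$
and the fact that the ideal of a line is generated by linear forms.
\end{proof}

The ten elliptic pencils arise as follows. Write the quadric $y_i$ as a product $l_i^+l_i^-$ of linear forms.
The pencil $|a-e_i|$ of plane cubics is given by the function $\varphi_i = l_i^+(v)/l_i^-(v)$, and the equation
$y_i(v,v') = 0$ says that $\varphi_i\circ\iota = -\varphi_i$. So $\varphi_i^2$ defines an elliptic pencil on $S$
with double fibers $2F_i^+$ and $2F_i^-$ over $0$ and $\infty$. The curve $F_i^\pm$ consists of the pairs $\{v,v'\}$
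lying in the plane $l_i^\pm = 0$, as in~\cite[\S5]{IK}. The two curves are not linearly equivalent, because
$\varphi_i$ is not $\iota$-invariant. Since the kernel of $\pi^*$ on the Picard group is $\{0,K_S\}$, we get
$F_i^- \sim F_i^+ + K_S$, and
\begin{equation}\label{half}
\text{$\CO_S(-F_i^+)$ and $\CO_S(-F_i^-)$ are the only line bundles with pullback $\CO_{D'}(e_i-a)$.}
\end{equation}
For a choice of signs $\eps \in \{+,-\}^{10}$ put
$$
\CA_S^\eps = {}^\perp\langle \CO_S(-F_1^{\eps_1}),\dots,\CO_S(-F_{10}^{\eps_{10}}) \rangle \subset \D(S).
$$

\begin{theorem}\label{main}
$(i)$ There is an exact equivalence $\Phi:\CA \to \D(S)$ which takes the two spinor sheaves of $Q_i$ to the two line
bundles $\CO_S(-F_i^\pm)$.

$(ii)$ There is a bijection between the small resolutions $X^+$ of $X$ and the choices of signs $\eps$, under which
$G \mapsto \Phi(\xi^*G(2h))$ is an equivalence $\CA_{X^+} \to \CA_S^\eps$.

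$(iii)$ The categories $\CA_S^\eps$ are all equivalent. Thus $\CA_{X^+} \cong \CA_S$, and the decomposition~\eqref{intro}
holds, for every small resolution and every choice of the double fibers.
\end{theorem}

Parts $(ii)$ and $(iii)$ are Theorem~4.3 of~\cite{IK} together with the remarks following it.
Part $(i)$ contains Conjecture~4.2 of~\cite{IK}.

\section{The K3 surface}\label{s-proof}

We first correct $j^*$ by a spherical twist, obtaining a functor $U:\CA \to \D(D')$ with a left adjoint~$L$.
Then we show that $UL$ acts on points in the same way as $\pi^*\pi_*$. This implies that $L$ descends to $S$
and that the descended functor is an equivalence.

\subsection{The spherical twist}

Consider the autoequivalence $\Theta(F) = T_{\CO(a)}(F(2a))$ of $\D(D')$. It takes $\CO_p$ to the cone of
$\CO(a) \to \CO_p$. Since $H^\bullet(D',\CO(e_i)) = \C$, it takes $\CO(e_i-a)$ to the cone of $\CO(a) \to \CO(a+e_i)$. Thus
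\begin{equation}\label{theta}
\Theta(\CO_p) \cong I_p(a)[1], \qquad \Theta(\CO(e_i-a)) \cong \CO_{e_i}(-1).
\end{equation}
Define $U:\CA \to \D(D')$ and $L:\D(D') \to \CA$ by
$$
U(G) = \Theta^{-1}(j^*G), \qquad L(F) = \LL j_*(\Theta(F)(H))[-1].
$$
Both are given by Fourier--Mukai kernels, and $L$ is left adjoint to $U$ by Proposition~\ref{restr}.
Either spinor sheaf $R$ of $Q_i$ has $j^*R = \CO_{e_i}(-1)$, so
\begin{equation}\label{ur}
U(R) \cong \CO_{D'}(e_i-a).
\end{equation}
The involution $\tau^*$ preserves $\CA$, and $U\tau^* \cong U$. So Proposition~\ref{restr} with $G' = LF$ gives
a functorial isomorphism
\begin{equation}\label{double}
\Ext^\bullet(ULF,UG) \cong \Ext^\bullet(F,UG)^{\oplus 2}
\qquad\text{for $F \in \D(D')$, $G \in \CA$.}
\end{equation}

\subsection{Ideal sheaves of points}

Let $e = \bigcup e_i$. In this subsection we fix a point $p = (v,v') \in D'$ such that $\iota p \notin e$.
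To compute $L(\CO_p)$ we need the component of $\delta_*I_p(a)$ in $\CB$.

Let $v^\perp \subset V^\vee$ be the annihilator of $v$. By~\eqref{rank} for the point $\iota p$, the map
$w \mapsto w(v',-)$ is a surjection $W \to v^\perp$. Its kernel is the image of $\iota p$ in $D$, which is not a node.
So it defines a sheaf $B \in \CB$ by the exact sequence
\begin{equation}\label{defb}
0 \to \CO_Y(-h) \xrightarrow{\ v'\ } v^\perp\otimes\CO_Y \to B \to 0,
\end{equation}
in which the first map vanishes only at the point $\iota p \in D' \subset Y$. The sequence stays exact on $D'$.
The sheaves $B$ and $\delta^*B$ have rank $2$ and fail to be locally free exactly at $\iota p$.
They have projective dimension $1$, hence positive depth at $\iota p$, so they are torsion free.

Since $a$ is very ample, the evaluation map $v^\perp\otimes\CO_{D'} \to I_p(a)$ is surjective. It kills $\CO_{D'}(-h)$,
because at a point $(u,w)$ of $D' \subset \PP(V)\times\PP(W)$ the composition equals $w(v',u) = 0$. We obtain an exact sequence
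\begin{equation}\label{defk}
0 \to K \to B \xrightarrow{\ \beta\ } \delta_*I_p(a) \to 0 .
\end{equation}

\begin{lemma}\label{key}
The sheaf $K$ lies in $\CB^\perp = \CB(-H)$.
\end{lemma}
\begin{proof}
The category $\CB$ is generated by $\CO(E_i)$, $\CO$ and $\CO(-h)$. So we must show that $\beta\otimes\CL$ induces an
isomorphism on cohomology for $\CL = \CO(-E_i)$, $\CO$ and $\CO(h)$. By~\eqref{defb} and Lemma~\ref{classes}$(ii)$
the source and the target have cohomology only in degree $0$, as follows:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\CL & \CO(-E_i) & \CO & \CO(h) \\ \hline
H^0(Y,B\otimes\CL) & \ H^1(Y,\CO(-h-E_i)) = \C\ & \ v^\perp\ & \ (v^\perp\otimes W^\vee)/\C v' \\
\dim H^0(D',I_p(a)\otimes\CL) & 1 & 3 & 11
\end{array}
$$
The dimensions agree in each column, so it is enough to show that $H^0(K\otimes\CL) = 0$. As $K$ is torsion free,
$K(-E_i)$ and $K$ embed into $K(h)$, and we need only consider $\CL = \CO(h)$. Now $H^0(K(h))$ is the kernel of the map
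$$
(v^\perp\otimes W^\vee)/\C v' \to (V^\vee\otimes W^\vee)/V = H^0(D',\CO(a+h)).
$$
A vector $u \in V$ lies in $v^\perp\otimes W^\vee$ exactly when $w(v,u) = 0$ for all $w \in W$. By~\eqref{rank} this means
$u \in \C v'$. So the kernel is zero.
\end{proof}

\begin{proposition}\label{general}
If $\iota p \notin e$, then $UL(\CO_p) \cong \CO_p\oplus\CO_{\iota p}$.
\end{proposition}
\begin{proof}
By adjunction $\beta$ gives a surjection $f^*B \to j_*I_p(a)$. Define a sheaf $P$ on $X'$ by
\begin{equation}\label{defp}
0 \to P \to f^*B(H) \to j_*I_p(a+H) \to 0 .
\end{equation}
We have $f_*f^*B(H) = B(H)\oplus B$, and the second summand maps to zero, since $\CO_Y(-H) \subset f_*\CO_{X'}$
vanishes on $j(D')$. So $f_*P = K(H)\oplus B$, and $P \in \CA$ by Lemma~\ref{key}.
The functor $\LL$ fixes $P$ and kills $f^*B(H)$. Therefore
$$
L(\CO_p) \cong \LL j_*I_p(a+H) \cong P[1].
$$

Next we compute $j^*P$. The cohomology sheaves of $j^*j_*I_p(a+H)$ are $I_p(a)$ in degree $-1$ and $I_p(a+H)$ in degree $0$.
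So~\eqref{defp} shows that $j^*P$ is a sheaf, and that there is an exact sequence
$$
0 \to I_p(a) \to j^*P \to J(H) \to 0, \qquad\text{where } J = \Ker(\delta^*B \to I_p(a)).
$$
The sheaf $J$ is torsion free of rank $1$ with determinant $\CO(h-a)$, so $J = I_Z(h-a)$ for a finite subscheme $Z \subset D'$.
By~\eqref{defb} we have $c_2(\delta^*B) = h^2 = 4$. On the other hand,
$$
c_2(\delta^*B) = a\cdot(h-a) + 1 + \operatorname{length} Z = 3 + \operatorname{length} Z .
$$
Hence $Z$ is a single point. This point is $\iota p$, because $\delta^*B$ is not locally free at $\iota p \ne p$.
As $h-a+H \sim a$ by Lemma~\ref{classes}$(i)$, the sequence becomes
$$
0 \to I_p(a) \to j^*P \to I_{\iota p}(a) \to 0 .
$$
By~\eqref{theta}, applying $\Theta^{-1}[1]$ gives a triangle $\CO_p \to UL(\CO_p) \to \CO_{\iota p}$.
It splits since $p \ne \iota p$.
\end{proof}

\subsection{The remaining points}

No further computation is needed for the points of $\iota(e)$.

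\begin{proposition}\label{all}
We have $UL(\CO_p) \cong \CO_p\oplus\CO_{\iota p}$ for every $p \in D'$.
\end{proposition}
\begin{proof}
The class $a-e_i$ is $\iota$-invariant, so $a\cdot\iota(e_i) = a\cdot(\iota^*a-a+e_i) = 3$.
Thus no $\iota(e_i)$ is a line, and the set $e\cap\iota(e)$ is finite.

Put $M_p = UL(\CO_p)$. Let $x$ be a point outside $e\cap\iota(e)$ and different from $p$ and $\iota p$.
Proposition~\ref{general} applies to $x$ or to $\iota x$, so $\CO_x\oplus\CO_{\iota x} \cong UG$ for some $G \in \CA$.
Then~\eqref{double} gives $\Ext^\bullet(M_p,\CO_x) = 0$. Hence $M_p$ has finite support.

Now let $G$ be a spinor sheaf of $Q_1$. By~\eqref{ur} and~\eqref{double} we have $\Ext^\bullet(M_p,\CO(e_1-a)) = \C^2[-2]$.
By Serre duality $H^\bullet(D',M_p(a-e_1)) = \C^2$, so $M_p$ is a sheaf of length $2$.
Finally, the set $\{(p,x) \mid x \in \supp M_p\}$ is closed (see~\S\ref{ss-fm}). It contains $(p,p)$ and $(p,\iota p)$
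for general $p$, and therefore for all $p$.
\end{proof}

By adjunction we conclude that for all $p,x \in D'$
\begin{equation}\label{ext}
\Ext^\bullet(L\CO_p,L\CO_x) \cong \Ext^\bullet(\CO_p,\CO_x\oplus\CO_{\iota x})
\cong \Ext^\bullet_S(\CO_{\pi(p)},\CO_{\pi(x)}).
\end{equation}

\subsection{Descent to the Enriques surface}

\begin{proposition}\label{psi}
There is a Fourier--Mukai functor $\Psi:\D(S) \to \D(X')$ with $L \cong \Psi\circ\pi_*$.
\end{proposition}
\begin{proof}
By adjunction and the Yoneda lemma, \eqref{double} says that $LULF \cong LF\oplus LF$. For $F = \CO_p$ this reads
$L\CO_p\oplus L\CO_{\iota p} \cong L\CO_p\oplus L\CO_p$. By~\eqref{ext} the objects $L\CO_p$ and $L\CO_{\iota p}$ have only
scalar endomorphisms. Hence they are isomorphic, and every nonzero map between them is invertible.

Let $\CP \in \D(D'\times X')$ be the kernel of $L$ and let $q:D'\times X' \to D'$ be the projection. We let $\iota$ and $\pi$
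act on the first factor. Consider the complex
$$
\CH = q_*R\mathcal{H}om(\CP,\iota^*\CP) \in \D(D').
$$
Its derived fiber at $p$ is $\Ext^\bullet(L\CO_p,L\CO_{\iota p})$, which by~\eqref{ext} is $\C\oplus\C^2[-1]\oplus\C[-2]$
for every $p$. As $D'$ is reduced, the cohomology sheaves of $\CH$ are locally free and commute with base change.
The lowest one is a line bundle $\CN$ in degree $0$. The map $\CN \to \CH$ corresponds to a map
$q^*\CN\otimes\CP \to \iota^*\CP$ which is nonzero, hence invertible, on every fiber of $q$. So it is an isomorphism.

It follows that $L(-\otimes\CN) \cong L\circ\iota^*$. Passing to right adjoints, we get $\CN^{-1}\otimes UG \cong \iota^*UG$
for all $G \in \CA$. For a spinor sheaf $G$ the object $UG$ is an $\iota$-invariant line bundle, by~\eqref{half} and~\eqref{ur}.
So $\CN$ is trivial. Thus $\iota^*\CP \cong \CP$ and $\Hom(\CP,\CP) \cong H^0(D',\CN) = \C$.
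By Lemma~\ref{descent} we have $\CP \cong \pi^*\CP_0$ with $\CP_0 \in \D(S\times X')$.
By the projection formula the functor $\Psi$ with kernel $\CP_0$ satisfies $L \cong \Psi\circ\pi_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

$(i)$ Every $F \in \D(S)$ is a direct summand of $\pi_*\pi^*F$, so $\Psi$ takes values in $\CA$.
Since $\Psi(\CO_{\pi(p)}) \cong L(\CO_p)$, it is fully faithful by~\eqref{ext} and Theorem~\ref{bo}.
Let $\Phi:\CA \to \D(S)$ be its right adjoint. The right adjoint of $\pi_*$ is $\pi^*$, so Proposition~\ref{psi} gives
$$
\pi^*\circ\Phi \cong U = \Theta^{-1}\circ j^* .
$$
For $G \in \CA$ the cone of the counit $\Psi\Phi G \to G$ lies in $\CA$ and is killed by $\Phi$, hence by $j^*$.
It is zero by Proposition~\ref{restr}. So $\Phi$ and $\Psi$ are mutually inverse equivalences.

The images under $\Phi$ of the two spinor sheaves of $Q_i$ are not isomorphic, and by~\eqref{ur} both pull back to the line
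bundle $\CO(e_i-a)$. So they are line bundles, and by~\eqref{half} they are $\CO_S(-F_i^+)$ and $\CO_S(-F_i^-)$ in some order.

\smallskip

$(ii)$ A small resolution $X^+$ is a choice of spinor sheaves $R_1,\dots,R_{10}$. Define $\eps$ by
$\Phi(R_i) \cong \CO_S(-F_i^{\eps_i})$. This is a bijection by $(i)$. The equivalence $\Phi$ takes
$\CA\cap{}^\perp\langle R_1,\dots,R_{10}\rangle$ onto $\CA_S^\eps$, and it remains to apply Lemma~\ref{small}.

\smallskip

$(iii)$ By $(i)$ the bundles $\CO_S(-F_i^\pm)$ are exceptional, and those with different $i$ are orthogonal, since the
quadrics $Q_i$ are disjoint. It suffices to compare two choices $\eps$, $\eps'$ which differ in one place, say
$\eps_1 = +$ and $\eps'_1 = -$. Let $\CC$ be the left orthogonal of the nine common bundles. It contains
$\CL = \CO_S(-F_1^-)$, and $\CA_S^{\eps'} = \CC\cap{}^\perp\CL$. By Serre duality
$\CA_S^\eps = \CC\cap{}^\perp(\CL\otimes\omega_S) = \CC\cap\CL^\perp$. The two orthogonals of the exceptional object
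$\CL$ in $\CC$ are both equivalent to the quotient $\CC/\langle\CL\rangle$.
The decomposition~\eqref{intro} now follows from $(ii)$ and~\eqref{dbxplus}. \qed

\end{document}
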